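\documentclass[12pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Ques}[Theo]{Question}

\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Defs}[Theo]{Definitions}
\newtheorem{Ex}[Theo]{Example}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Orbits of a thin subgroup of $SL_3(\ZZ)$ need not be thin.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study an explicit two-generator subgroup of $SL_3(\ZZ)$ which is Zariski dense and of infinite index, by means of a gcd algorithm which offers two choices at each step. We show that finitely many of its orbits contain $100\%$ of the primitive vectors of $\ZZ^3$. In particular, a finitely generated thin subgroup of $SL_n(\ZZ)$ can have an orbit of positive upper density. This happens already for $n=3$, while it is impossible for $n=2$.
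\end{abstract}

\section{Introduction and statement of the results.}

A thin subgroup of $SL_n(\ZZ)$ is a subgroup which has infinite index and is Zariski dense in $SL_n$. The orbits of such groups on integer vectors are the main objects of the affine sieve \cite{BGS} and of the local-global problems surveyed in \cite{Ko13}. In this subject the word has a second meaning: a Zariski dense subset of $\ZZ^n$ is called thin if it has density zero. The two meanings agree in the classical examples. This leaves a basic question, which to our knowledge was open for every $n\geq 3$: \emph{must the orbits in $\ZZ^n$ of a finitely generated thin subgroup of $SL_n(\ZZ)$ be thin?} In this paper we show that the answer is no. For a survey of thin groups see \cite{Sa14}.

For $n=2$ the answer is yes. Indeed, the directions of the vectors in an orbit accumulate only on the limit set, which is closed and of measure zero. Finite generation matters here, since B.~H.~Neumann \cite{Ne33} found subgroups of infinite index in the modular group which are transitive on primitive vectors. For the Apollonian group, A.~Kontorovich and H.~Oh \cite{KO11} showed that the orbits are sparser than the integer points of the ambient cone by a power of the radius. The density one theorem of J.~Bourgain and A.~Kontorovich \cite{BK14} concerns the coordinates of these vectors, and not the vectors themselves. Large orbits are known when the ambient arithmetic group is a lattice in a product. The pseudomodular groups of D.~Long and A.~Reid \cite{LR02} have finitely many orbits on the rational projective line. By a theorem of C.~McMullen \cite{Mc03}, so do lattice Veech groups on the projective line over a quadratic trace field (this can fail in degree three, see \cite{Wi26}). In both cases the thin group is itself a lattice in one of the factors, a possibility which does not exist in $SL_n(\ZZ)$.

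Our example comes from the three reflections
\begin{gather*}
s_1(x,y,z)=(y-x,\,y,\,z),\qquad s_2(x,y,z)=(x,\,z-y,\,z),\\
s_3(x,y,z)=(x,\,y,\,7x-z).
\end{gather*}
Let $W$ be the group they generate, and let $\Gamma=W\cap SL_3(\ZZ)$. It is generated by
\[
s_1s_2=\begin{pmatrix}-1&-1&1\\0&-1&1\\0&0&1\end{pmatrix}
\quad\text{and}\quad
s_2s_3=\begin{pmatrix}1&0&0\\7&-1&-1\\7&0&-1\end{pmatrix}.
\]

\begin{Prop}\label{Thin}
The group $\Gamma$ is free of rank two, and it is a thin subgroup of $SL_3(\ZZ)$.
\end{Prop}

Groups of this geometric type are well known. They are relatives of the Pappus groups of R.~Schwartz \cite{Sc93} and of the representations of T.~Barbot \cite{Ba10}. For compact triangles, G.-S.~Lee, J.~Lee and F.~Stecker \cite{LLS} determined which reflection groups of this type are Anosov. Our proof of Proposition \ref{Thin} uses nested quadrilaterals, an idea taken from \cite{Sc93}. The new results are the arithmetic ones. The first says that a gcd algorithm always terminates.

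\begin{Theo}\label{Gcd}
Every vector of $\ZZ^3$ is fixed by a transvection in $\Gamma$.
\end{Theo}

The algorithm offers two choices at each step. By choosing well, we obtain our main result.

\begin{Theo}\label{Main}
There is an open cone $\Omega\subset\RR^3$, whose complement has measure zero, such that the primitive vectors in $\Omega$ form finitely many $\Gamma$-orbits $\mathcal O_1,\dots,\mathcal O_N$. Consequently
\[
\lim_{R\to\infty}\frac{\#\{v\in\mathcal O_1\cup\dots\cup\mathcal O_N : |v|\leq R\}}{\#\{v\in\ZZ^3 \text{ primitive} : |v|\leq R\}}=1,
\]
and at least one orbit of $\Gamma$ is not thin.
\end{Theo}

For this group the exceptional set cannot be removed.

\begin{Prop}\label{Infinite}
The group $\Gamma$ has infinitely many orbits of primitive vectors.
\end{Prop}

We do not compute the number $N$, and we do not treat $n\geq4$. We also do not know whether some other finitely generated thin group has finitely many orbits on all primitive vectors. We return to these points in Section \ref{Last}.

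\section{Background}

\begin{Defs}
(i) A vector of a lattice is \textit{primitive} if it is not a multiple of another lattice vector by an integer larger than $1$. \newline
(ii) A subset of $\ZZ^3$ is \textit{thin} if it has $o(R^3)$ points in the ball of radius $R$. \newline
(iii) A \textit{transvection} is a map $v\mapsto v+\ell(v)e$, where $e$ is a nonzero vector and $\ell$ is a nonzero linear form with $\ell(e)=0$.
\end{Defs}

The primitive vectors have density $1/\zeta(3)$ in $\ZZ^3$. The integer points of a closed cone of measure zero form a thin set: the part of the cone in the unit ball is compact, so the volume of its $\varepsilon$-neighbourhood tends to $0$ with $\varepsilon$. We will also use the following classical fact.

\begin{Theo}\label{Subgroups}
A connected algebraic subgroup of $SL_3(\CC)$ acting irreducibly on $\CC^3$ is either $SL_3(\CC)$ or a conjugate of $SO_3(\CC)$. The group $SO_3(\CC)$ contains no transvection.
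\end{Theo}

\paragraph{Symmetric coordinates}
Throughout the paper $\kappa=7^{1/3}$, so that $1.91<\kappa<1.92$. Indices are taken modulo $3$. In the coordinates
\[
(X_1,X_2,X_3)=(\kappa^2x,\ \kappa y,\ z),
\]
the reflection $s_i$ replaces $X_i$ by $\kappa X_{i+1}-X_i$. Let $e_1,e_2,e_3$ be the basis dual to the $X_i$, and write $\LL$ for the lattice of vectors with $x,y,z\in\ZZ$. The mirror of $s_i$ is the kernel of
\[
D_i=2X_i-\kappa X_{i+1}.
\]
These three forms are independent, since their determinant is $8-\kappa^3=1$. For $i=1,2,3$, both $X_i$ and $D_i$ map $\LL$ into $\kappa^{3-i}\ZZ$. The reflection $s_i$ acts by
\begin{equation}\label{ActD}
D_{i-1}\mapsto D_{i-1}+\kappa D_i,\qquad D_i\mapsto -D_i,\qquad D_{i+1}\mapsto D_{i+1}.
\end{equation}

The cyclic shift $\sigma(X_1,X_2,X_3)=(X_3,X_1,X_2)$ satisfies $\sigma s_i\sigma^{-1}=s_{i+1}$. Let $G$ be the group generated by $W$, $\sigma$ and $-\mathrm{Id}$. It preserves volume, it contains $W$ and $\Gamma$ as normal subgroups of finite index, and $g^6\in W$ for all $g\in G$. The $G$-orbit of a primitive vector of $\LL$ consists of primitive vectors of the three lattices $\LL$, $\sigma\LL$, $\sigma^2\LL$.

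\paragraph{Level and offset}
Most computations will be made in a third system of coordinates,
\[
(h,b,a)=(X_3,D_2,D_1).
\]
From $2X_2=\kappa X_3+D_2$ and $4D_3+\kappa^2D_2+2\kappa D_1=X_3$ we get
\begin{equation}\label{Act}
\begin{gathered}
s_1(h,b,a)=(h,\,b,\,-a),\qquad s_2(h,b,a)=(h,\,-b,\,a+\kappa b),\\
\sigma(h,b,a)=\Big(\frac{\kappa h+b}{2},\ a,\ \frac{h-\kappa^2b-2\kappa a}{4}\Big).
\end{gathered}
\end{equation}
In particular $T=(s_2s_1)^2\in\Gamma$ is the transvection $(h,b,a)\mapsto(h,b,a-2\kappa b)$. It fixes the plane $\{b=0\}$ pointwise and moves the other vectors in the direction $e_1$.

We call $h$ the \emph{level} of a vector and $\delta=|b|$ its \emph{offset}. If $h>0$, we call $\delta/h$ its \emph{slope}. On the three lattices $\sigma^j\LL$, level and offset take their values in the discrete set $\ZZ\cup\kappa\ZZ\cup\kappa^2\ZZ$.

\section{A gcd algorithm for the reflection group}

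We first check that the group is thin. The function $t+t^{-2}$ takes the value $(27/4)^{1/3}<\kappa$ at $t=2^{1/3}$. We can therefore fix $t>2^{1/3}$ with $t+t^{-2}=\kappa$. Set
\[
K=\{(p,q,r) : p\geq0,\ q\geq 0,\ t^{-2}p+t^{-1}q\leq r\leq tp+t^2q\},
\]
and let $K^+$ be the part of $K$ where $p,q>0$, and hence $r>0$. It contains $(1,1,2)$. Define
\[
\pi_i=(D_i,\,D_{i+1},\,-D_{i+2}),\qquad P_i=\pi_i^{-1}(K^+\cup -K^+).
\]
On $P_i$ the three forms $D_j$ are nonzero, and $D_{i+2}$ is the one whose sign differs from the other two. So the sets $P_i$ are nonempty and pairwise disjoint.

\begin{Lem}\label{PingPong}
We have $s_j(P_i)\subset P_j$ for $j\neq i$. Moreover, if $\pi_1(v)=\pm(0,q,r)$ with $(0,q,r)\in K$ and $q>0$, then $s_2v\in P_2$.
\end{Lem}

\begin{proof}
By \eqref{ActD}, if $\pi_i(v)=(p,q,r)$ then
\[
\pi_{i+1}(s_{i+1}v)=-(q,\,r,\,p+\kappa q),\qquad \pi_{i+2}(s_{i+2}v)=(r,\,p,\,\kappa r-q).
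\]
Suppose that $(p,q,r)\in K$. The triple $(q,r,p+\kappa q)$ belongs to $K$, because
\begin{align*}
(p+\kappa q)-t^{-2}q-t^{-1}r&=t^{-1}(tp+t^2q-r)\geq0,\\
tq+t^2r-(p+\kappa q)&=t^2r-p-t^{-2}q\geq(t-t^{-2})q\geq0.
\end{align*}
The triple $(r,p,\kappa r-q)$ belongs to $K$, because
\begin{align*}
(\kappa r-q)-t^{-2}r-t^{-1}p&=t(r-t^{-2}p-t^{-1}q)\geq0,\\
tr+t^2p-(\kappa r-q)&=t^2p+q-t^{-2}r\geq(t^2-t^{-1})p\geq0.
\end{align*}
The first triple lies in $K^+$ as soon as $q>0$, and the second as soon as $p>0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Thin}]
Let $w=s_{i_k}\cdots s_{i_1}$ be a nonempty word with no two equal consecutive letters, and choose $j\notin\{i_1,i_k\}$. Then $w(P_j)\subset P_{i_k}$, so $w\neq1$. Hence $W$ is the free product of three groups of order two, and its even subgroup $\Gamma$ is free of rank two. Every subgroup of finite index in $SL_3(\ZZ)$ contains $\ZZ^2$, so $\Gamma$ has infinite index.

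The conjugates of $T$ by the powers of $\sigma$ belong to $\Gamma$. Therefore the identity component of the Zariski closure of $\Gamma$ contains the maps $v\mapsto v+cD_{i+1}(v)e_i$, for all $c\in\CC$ and all $i$. Let $V\neq0$ be a subspace of $\CC^3$ invariant under these maps. Some $D_{i+1}$ does not vanish on $V$, so $e_i\in V$. Since $D_{j+1}(e_i)\neq0$ for $j\neq i$, the two other basis vectors are also in $V$. The action is thus irreducible, and Theorem \ref{Subgroups} shows that $\Gamma$ is Zariski dense.
\end{proof}

We record a consequence which will be needed in Section \ref{Orbits}.

\begin{Lem}\label{Plane}
If $g\in G$ preserves the plane $P=\{b=0\}$, then $|h(gv)|=|h(v)|$ for all $v\in P$.
\end{Lem}

\begin{proof}
The transvections $T$ and $gTg^{-1}$ belong to $\Gamma$ and both fix $P$ pointwise. Their directions are $e_1$ and $ge_1$, which lie in $P$. If these directions were independent, the two transvections would generate a copy of $\ZZ^2$ in a free group. So $g$ preserves the line $\RR e_1$, and it acts on $P/\RR e_1$ by a real scalar $\lambda$. This line and this plane are spanned by vectors of $\LL$, and $g^6$ preserves $\LL$. Hence $\lambda^6=\pm1$ and $|\lambda|=1$. Finally, $h$ is a linear coordinate on $P/\RR e_1$.
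\end{proof}

We now describe the algorithm. The dihedral group $\Delta=\langle s_1,s_2\rangle$ preserves level and offset. Its elements which preserve $b$ act by $a\mapsto\pm a+2k\kappa b$, with $k\in\ZZ$. So if $v$ has offset $\delta>0$, its $\Delta$-orbit contains exactly one vector of the form
\[
\bar v=(h,\,\delta,\,-u),\qquad 0\leq u\leq\kappa\delta .
\]
We define the two \emph{children} of $v$ to be $v^+=\sigma\bar v$ and $v^-=\sigma s_2\bar v$. By \eqref{Act},
\begin{equation}\label{Children}
v^+=\Big(\frac{\kappa h+\delta}{2},\,-u,\,m\Big),\qquad
v^-=\Big(\frac{\kappa h-\delta}{2},\,\kappa\delta-u,\,m\Big),
\end{equation}
where $m=(h-\kappa^2\delta+2\kappa u)/4$.

\begin{Lem}\label{Average}
Let $v=(h,b,a)$ with $b\neq0$. \newline
(i) We have $h(v^+)+h(v^-)=\kappa\,h(v)$ and $\delta(v^+)+\delta(v^-)=\kappa\,\delta(v)$. \newline
(ii) One of the two children has level $(\kappa h+b)/2$ and offset $\dist(a,2\kappa b\ZZ)$.
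\end{Lem}

\begin{proof}
Part (i) is read from \eqref{Children}. If $b>0$, then $u=\dist(a,2\kappa b\ZZ)$, and the child in (ii) is $v^+$. If $b<0$, then $s_2v=(h,\delta,a-\kappa\delta)$. Hence $u=\kappa\delta-\dist(a,2\kappa b\ZZ)$, and the child in (ii) is $v^-$.
\end{proof}

\begin{Def}[gcd algorithm]
Starting from a vector of $\RR^3$, proceed as follows: \newline
1) If the offset is zero, stop. \newline
2) Otherwise, replace the vector by a child of smallest offset and repeat.
\end{Def}

\begin{proof}[Proof of Theorem \ref{Gcd}]
By Lemma \ref{Average}, each step multiplies the offset by at most $\kappa/2<1$. If we start from $v\in\LL$, the offsets belong to a discrete set, so the algorithm stops. This gives $g\in G$ with $b(gv)=0$. The transvection $g^{-1}Tg$ belongs to $\Gamma$ and fixes $v$.
\end{proof}

\begin{Ex}
In the original coordinates, take $v=(3,4,6)$. Then $\bar v=s_1v=(1,4,6)$ and $s_2\bar v=(1,2,6)$. The last vector has $a=0$, so $v^-$ has offset zero and the algorithm stops after one step.
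\end{Ex}

\section{Orbits of primitive vectors}\label{Orbits}

In this section we prove Theorem \ref{Main}, with
\[
U=\{h>0,\ 0<|b|<h/100\}\qquad\text{and}\qquad\Omega=\bigcup_{g\in G}gU.
\]
The idea is to follow the child of smaller slope. This lowers the level and keeps the vector in $U$, except when the offset becomes exactly zero. The work consists in going around these accidents.

Suppose that $v$ has level $h>0$ and slope $\rho$, with $0<\rho<0.03$. Formula \eqref{Children} and Lemma \ref{Average} give the following facts.
\begin{itemize}
\item[(a)] The levels of both children lie strictly between $0.94\,h$ and $0.975\,h$.
\item[(b)] Both children have slope less than $3\rho$.
\item[(c)] At least one child has slope at most $\rho$, and at least one child has nonzero offset.
\end{itemize}
For such a vector $v$, let $\DD(v)$ be the smallest set containing $v$ with the following property: if $w\in\DD(v)$ has nonzero offset, then each child of $w$ of slope less than $0.03$ belongs to $\DD(v)$. All the vectors of $\DD(v)$ have positive level.

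\begin{Lem}\label{Slope}
The infimum of the slopes of the vectors of $\DD(v)$ is zero.
\end{Lem}

\begin{proof}
Suppose that the infimum is $r>0$. Then $r<0.03$, and every $w\in\DD(v)$ has nonzero offset. Both children of such a $w$ have slope at least $r$, whether or not they belong to $\DD(v)$. So in the identity
\[
\big(\delta(w^+)-rh(w^+)\big)+\big(\delta(w^-)-rh(w^-)\big)=\kappa\big(\delta(w)-rh(w)\big),
\]
which follows from Lemma \ref{Average}, both terms on the left are nonnegative. Choose $w_j\in\DD(v)$ whose slopes tend to $r$. By this identity and (a), the slopes of both children $w_j^\pm$ tend to $r$. In particular these children belong to $\DD(v)$ for large $j$. The same argument then shows that the slopes of the four grandchildren tend to $r$.

Rescale $w_j$ so that its level is $1$, and set $h_\pm=(\kappa\pm r)/2$. In \eqref{Children} we have $\delta\to r$ and $u\to rh_+$. Therefore
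\[
w_j^+\to(h_+,\,-rh_+,\,m),\qquad w_j^-\to(h_-,\,rh_-,\,m),\qquad m=\frac{1+\kappa r^2}{4}.
\]
Apply Lemma \ref{Average}(ii) to $w_j^+$ and to $w_j^-$. In both cases the level of the resulting grandchild tends to $h_+h_-$. Since its slope tends to $r$, we obtain
\[
\dist(m,\,2\kappa rh_+\ZZ)=\dist(m,\,2\kappa rh_-\ZZ)=rh_+h_- .
\]
Put $\tau=\kappa/r$. Using $\kappa^3=7$, we find
\[
m=\frac{\tau^2+7}{4\tau^2},\qquad rh_+h_-=\frac{7(\tau^2-1)}{4\tau^3},\qquad 2\kappa rh_\pm=\frac{7(\tau\pm1)}{\tau^2}.
\]
So there are signs $\epsilon,\epsilon'$ and integers $k,k'$ such that
\begin{align*}
\tau^3+7\tau+7\epsilon(\tau^2-1)-28k\,\tau(\tau+1)&=0,\\
\tau^3+7\tau+7\epsilon'(\tau^2-1)-28k'\tau(\tau-1)&=0.
\end{align*}
By Eisenstein's criterion at the prime $7$, these two monic cubic polynomials are irreducible over the rationals. They have a common root, so they are equal. Comparing coefficients gives $\epsilon=\epsilon'$, $k=k'$ and $k=-k'$. Hence $k=0$ and $\tau^3+7\tau=\pm7(\tau^2-1)$. This is impossible, because $\tau=\kappa/r>7$.
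\end{proof}

\begin{Prop}\label{Cone}
The primitive vectors of $\LL$ in $\Omega$ form finitely many $\Gamma$-orbits.
\end{Prop}

\begin{proof}
Since $\Gamma$ has finite index in $G$, it suffices to show that these vectors lie in finitely many $G$-orbits. Take such an orbit. It meets $U$, and the levels of its vectors form a discrete set. So it contains a vector $v\in U$ whose level is minimal among its vectors in $U$.

By (a), neither child of $v$ is in $U$. By (c), one child has slope less than $1/100$, so this child has offset zero. The other child has nonzero offset, so its slope is at least $1/100$. By (b), the slope of $v$ is then larger than $1/300$. A child has offset zero exactly when $u=0$ or $u=\kappa\delta$. Hence $\bar v$ or $s_2\bar v$ is a positive multiple of
\[
v_s=(1,s,0),\qquad\text{for some $s$ with } \tfrac1{300}<|s|<\tfrac1{100}.
\]
Let $S$ be the set of $s$ in this range such that $Gv_s\cap U$ contains no vector of level less than $1$. By minimality, the parameter we have found belongs to $S$. Each ray contains at most one primitive vector of each of the three lattices $\sigma^j\LL$. It is therefore enough to prove that $S$ is finite.

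Suppose that distinct elements $s^{(j)}$ of $S$ converge to $s$, so that $1/300\leq|s|\leq1/100$. One child of $v_s$ is $\sigma v_s$. It has offset zero and level $(\kappa+s)/2>0.95$. The other child $w$ has nonzero offset, level $(\kappa-s)/2<0.965$, and slope less than $0.03$. By Lemma \ref{Slope}, there is $w'\in\DD(w)$ of slope less than $1/100$. Its level lies in $(0,1)$ by (a). Write $w'=gv_s$ with $g\in G$.

For large $j$, the vector $gv_{s^{(j)}}$ also has level in $(0,1)$ and slope less than $1/100$. Since $s^{(j)}\in S$, its offset must be zero. So the linear form $b\circ g$ vanishes on two independent vectors of the plane $\{a=0\}$, and hence on this whole plane. As $\sigma$ maps $\{a=0\}$ onto $\{b=0\}$, the element $g\sigma^{-1}$ preserves $\{b=0\}$. By Lemma \ref{Plane},
\[
h(w')=h(\sigma v_s)>0.95 .
\]
On the other hand $w'$ has offset zero, so $w'\neq w$, and (a) gives
\[
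h(w')<0.975\cdot0.965<0.95 .
\]
This contradiction shows that $S$ is finite.
\end{proof}

It remains to see that $\Omega$ is large. We show that it fills a definite proportion of every ellipsoid, however eccentric.

\begin{Lem}\label{Ellipsoid}
There is $c>0$ such that $\vol(\Omega\cap B)\geq c\,\vol(B)$ for every solid ellipsoid $B$ centred at the origin.
\end{Lem}

\begin{proof}
We first claim that a vector $v=(h,b,a)$ with $b\neq0$ belongs to $\Omega$ in each of the two cases
\begin{equation}\label{Stripes}
\begin{aligned}
&hb\geq0\quad\text{and}\quad 0<\dist(a/b,\,2\kappa\ZZ)<1/200,\\
&hb\leq0\quad\text{and}\quad 0<\dist(a/b+\kappa,\,2\kappa\ZZ)<1/200.
\end{aligned}
\end{equation}
In the first case, the child given by Lemma \ref{Average}(ii) has level at least $|b|/2$ in absolute value, and its offset lies in $(0,|b|/200)$. So it belongs to $U$ or to $-U$. The second case reduces to the first by applying $s_2$.

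For a linear form $\ell$, let $\|\ell\|=\max_B|\ell|$. This is a Euclidean norm. The forms $b\circ g$, for $g\in G$, are nonzero, and each of them maps $\LL$ into $\ZZ$, $\kappa\ZZ$ or $\kappa^2\ZZ$. So one of them has minimal norm. The group $G$ preserves volume and the cone $\Omega$. After replacing $B$ by a dilate of some $gB$, we may thus assume that
\[
\|b\|=1\qquad\text{and}\qquad\|b\circ g\|\geq1\ \text{ for all } g\in G.
\]
Choose linear coordinates $y_1,y_2,y_3$ in which $B$ is the unit ball, $b=y_1$, and $a=\lambda y_1+\mu y_2$ with $\mu>0$. For every $k\in\ZZ$, the form $a+k\kappa b$ is equal to $b\circ\sigma\gamma$ for some $\gamma\in\Delta$. Taking $k$ with $|\lambda+k\kappa|\leq\kappa/2$, we get $\kappa^2/4+\mu^2\geq1$. Hence $\mu>1/4$.

Consider the box $|y_1|\leq1/100$, $|y_2|\leq1/2$, $|y_3|\leq1/2$, which is contained in $B$. Fix $y_1\neq0$ and $y_3$, and let $y_2$ vary. Then $hb$ is an affine function of $y_2$. So there is an interval of length at least $1/2$ on which $hb\geq0$ everywhere or $hb\leq0$ everywhere. On this interval $a/b$ is affine, with derivative larger than $25$ in absolute value. It therefore sweeps out an interval of some length $L>12$, which contains at least $L/(4\kappa)$ disjoint periods of length $2\kappa$. In each period, the relevant condition of \eqref{Stripes} holds on a set of measure $1/100$. So $\Omega$ contains a proportion at least $1/(800\kappa)$ of the segment. By Fubini's theorem it contains at least this proportion of the box, and the box is a fixed proportion of $B$.
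\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The set $\Omega$ is an open cone, invariant under $\Gamma$ and under $-\mathrm{Id}$. In view of Proposition \ref{Cone}, we need to show that its complement $E$ has measure zero.

Otherwise $E$ meets the plane $\{h=1\}$ in a set of positive area, which has a Lebesgue density point $v_0$. Choose linear coordinates $(h,z_1,z_2)$ in which $v_0=(1,0,0)$, and consider the ellipsoids
\[
B_\varepsilon=\{h^2+\varepsilon^{-2}(z_1^2+z_2^2)\leq1\}.
\]
For $0<|h_0|<1$, the slice of $B_\varepsilon$ at level $h_0$ is the image, under multiplication by $h_0$, of the disc in $\{h=1\}$ with centre $v_0$ and radius $\varepsilon\sqrt{1-h_0^2}/|h_0|$. So the proportion of this slice which lies in $\Omega$ tends to $0$ with $\varepsilon$. By dominated convergence, $\vol(\Omega\cap B_\varepsilon)/\vol(B_\varepsilon)$ tends to $0$. This contradicts Lemma \ref{Ellipsoid}.

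Thus $E$ is a closed cone of measure zero, and its integer points form a thin set. The primitive vectors have positive density, so the limit in the theorem equals $1$. Since a finite union of thin sets is thin, one of the orbits $\mathcal O_i$ is not thin.
\end{proof}

\section{Further directions}\label{Last}

The vectors left out by Theorem \ref{Main} form a thin set, but they lie in infinitely many orbits. We now prove this.

\begin{proof}[Proof of Proposition \ref{Infinite}]
In the original coordinates, consider the primitive vectors $u_z=(1,2,z)$. They lie in the plane $\{D_1=0\}$, and we have $s_1u_z=u_z$ and $s_3u_z=u_{7-z}$. Moreover
\[
\pi_1(u_z)=\big(0,\ \kappa(4-z),\ 7-2z\big).
\]
Since $t^{-1}\kappa<2<t^2\kappa$, Lemma \ref{PingPong} shows that $s_2u_z\in P_2$ when $|z|$ is large.

Every element of $W$ can be written $ww'$, where $w'\in\langle s_1,s_3\rangle$ and $w$ is a reduced word which is either empty or has $s_2$ as its rightmost letter. For large $z$, the element $w'$ sends $u_z$ to $u_z$ or $u_{7-z}$. If $w$ is not empty, it sends these two vectors into one of the sets $P_i$, where $D_1\neq0$. So the orbit $Wu_z$ meets the plane $\{D_1=0\}$ only at $u_z$ and $u_{7-z}$. The vectors $u_z$, for large positive $z$, therefore lie in distinct orbits.
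\end{proof}

These vectors sit in the fixed plane of a transvection, close to its direction. This suggests looking for groups without unipotent elements in order to answer the following question.

\begin{Ques}
Is there a finitely generated thin subgroup of $SL_n(\ZZ)$ with finitely many orbits on the set of all primitive vectors? Can it be transitive?
\end{Ques}

The choice of the integer $7$ is forced by our method. If it is replaced by a real parameter $M$, so that $\kappa=M^{1/3}$, then the cone $K$ requires $M\geq27/4$ and the gcd algorithm requires $M<8$. The lower bound is the condition that $s_1s_2s_3$ has real eigenvalues, in agreement with the criterion of \cite{LLS} for compact triangles. We expect that Theorem \ref{Main} has an analogue in $SL_n(\ZZ)$ for every $n\geq4$, but we have no substitute for Lemma \ref{Average} there. It would also be interesting to find the number $N$, which our compactness argument does not give, and to decide whether each orbit $\mathcal O_i$ has a density.

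Finally, Theorem \ref{Main} has a consequence for the affine sieve of \cite{BGS}. The cone $\Omega$ is open and dense, so it contains an open subcone of the positive octant. By the prime number theorem, the triples of distinct primes in this subcone are Zariski dense in affine space. They lie in finitely many orbits. Hence one orbit of the thin group $\Gamma$ contains a Zariski dense set of vectors whose three coordinates are all prime.

\end{document}
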